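\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Topological rigidity of hypertoric varieties and a finiteness theorem}
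\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study hypertoric varieties up to homeomorphism. We show that two homeomorphic affine hypertoric varieties are isomorphic as conical symplectic varieties as soon as one of them has a projective crepant resolution. More generally, the underlying topological space of a unimodular hypertoric variety, at any value of the parameters, determines its regular matroid. Rigidity fails without a crepant resolution, but we prove that every homeomorphism class contains only finitely many affine hypertoric varieties. Both results rest on a lifting theorem: every homeomorphism of hypertoric varieties comes from an equivariant homeomorphism of suitable level sets of moment maps.
\end{abstract}

\maketitle

\section{Introduction}

Hypertoric varieties are the hyperk\"ahler quotients of quaternionic vector spaces by tori (\cite{BD}, \cite{HS}). The affine ones are basic examples of conical symplectic varieties. In the unimodular case, Nagaoka \cite{Nag1} described their universal Poisson deformations, and deduced that they are classified, as conical symplectic varieties, by regular matroids.

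Both results have since been extended. Namikawa \cite{Nam} constructed the universal Poisson deformation without assuming unimodularity. In the classification, Nagaoka \cite[Corollary 8.5]{Nag2} showed that the isomorphism need not preserve the symplectic form. Herbig, Schwarz and Seaton \cite[Theorem H]{HSS} proved, for arbitrary weights, that the abstract affine variety determines the group and the representation in a minimal presentation. They also showed that the dimension of this group is a topological invariant of the smooth locus \cite[Theorem B]{HSS}.

All these classifications start from an algebraic isomorphism. In this paper we start from a homeomorphism for the classical topology. It is not assumed to be smooth anywhere, nor to respect orientations, stratifications or group actions.

We fix some notation. Consider an exact sequence
\[0\longrightarrow\Z^{n-d}\xrightarrow{\ B\ }\Z^n\xrightarrow{\ A\ }\Z^d\longrightarrow0,\]
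where $A$ need not be unimodular. Let $\mu:\C^{2n}\to\C^d$ be the moment map of the associated action of $(\C^*)^d$. For $\alpha\in\Z^d$ and $\xi\in\C^d$ put $Y(A,(\alpha,\xi))=\mu^{-1}(\xi)/\!/_\alpha(\C^*)^d$ and $Y(A,\alpha)=Y(A,(\alpha,0))$. We write $A\sim A'$ if $A'=PAD$ with $P\in GL_d(\Z)$ and $D$ a signed permutation matrix. Equivalently, the rows of $B$ and $B'$ agree up to order, signs and an automorphism of $\Z^{n-d}$. In this case $Y(A,0)\cong Y(A',0)$ as conical symplectic varieties.

The \emph{primitivization} $B^\sharp$ is obtained from $B$ by deleting the zero rows and replacing each row $kb$, with $b$ primitive and $k>0$, by $k$ copies of $b$. Let $A^\sharp$ correspond to $B^\sharp$. By \cite[Theorem 11, Corollary 13 and \S4]{Nam}, we have $Y(A,0)\cong Y(A^\sharp,0)$ as conical symplectic varieties, and $Y(A,0)$ has a projective crepant resolution if and only if $B^\sharp$ is unimodular. Our main result is the following.

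\begin{theorem}[cf.\ Theorem \ref{thm:rigid}]\label{thm:imain}
Let $A$ and $A'$ be surjective integer matrices of any sizes. Assume that $Y(A,0)$ has a projective crepant resolution, for instance that $A$ is unimodular. If $Y(A,(\alpha,\xi))$ is homeomorphic to $Y(A',(\alpha',\xi'))$ for some values of the parameters, then $A^\sharp\sim A'^\sharp$. In particular, $Y(A,0)$ and $Y(A',0)$ are isomorphic as conical symplectic varieties.
\end{theorem}

Nothing is assumed about $A'$. So, among affine hypertoric varieties, the existence of a projective crepant resolution is a topological property. We also obtain the following form of \cite[Theorem 4.2]{Nag1}.

\begin{corollary}\label{cor:imain}
Let $A$ and $A'$ be unimodular, assume that $B$ and $B'$ have no zero rows, and let $\alpha,\alpha'$ be generic. The following are equivalent.
\begin{itemize}
\item[(i)] $Y(A,0)$ and $Y(A',0)$ are homeomorphic.
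\item[(ii)] Their germs at the origin are homeomorphic.
\item[(iii)] They are isomorphic as conical symplectic varieties.
\item[(iv)] The resolutions $Y(A,\alpha)$ and $Y(A',\alpha')$ are homeomorphic.
\item[(v)] The matroids $M(A)$ and $M(A')$ are isomorphic.
\end{itemize}
\end{corollary}

For example, the affine toric quiver varieties of two connected bridgeless graphs are homeomorphic exactly when the graphs are 2-isomorphic in the sense of Whitney. For smooth hypertoric varieties, Kuroki \cite{Kur} proved a rigidity theorem in terms of equivariant cohomology. We understand that he has also announced a non-equivariant version, so we claim no priority for (iv)$\Leftrightarrow$(v).

One would like to remove the hypothesis on $A$ from Theorem \ref{thm:imain}. This is impossible: a pair of 3-Sasakian manifolds found by Chinburg, Escher and Ziller \cite{CEZ} gives a counterexample in dimension 4 (Example \ref{ex:CEZ}). We show that the ambiguity is always finite.

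\begin{theorem}[cf.\ Theorem \ref{thm:finite}]\label{thm:ifinite}
For any $A$, the affine hypertoric varieties homeomorphic to $Y(A,0)$ fall into finitely many isomorphism classes of conical symplectic varieties.
\end{theorem}

In section 2 we write a hypertoric variety as $Z/G$, where $G$ is a compact abelian group, possibly disconnected. In the affine case this is a topological version of the minimal presentation of \cite{HSS}. In section 3 we prove that every homeomorphism $Z/G\to Z'/G'$ lifts to an equivariant homeomorphism $Z\to Z'$ (Theorem \ref{thm:lift}); the algebraic counterpart is \cite[Theorem G]{HSS}. Novikov's theorem on Pontryagin classes then shows that the sum of the squares of the weights is a topological invariant, modulo explicit quadratic relations. In section 4 we remove this indeterminacy as far as necessary and recover the matroid, using a sharpening of the Torelli theorem for lattices of integer flows (\cite{CV}, \cite{SW}). In section 5 we treat arbitrary weights.

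\section{Preliminary -- a topological model of hypertoric varieties}

Cohomology has integer coefficients unless otherwise stated. Let $S^1$ act on $\HH=\C^2$ by $t(z,w)=(tz,t^{-1}w)$. The Hopf map $m(z,w)=(|z|^2-|w|^2,2zw)$ identifies $\HH/S^1$ with $\R^3$.

\begin{definition}
A \emph{weighted arrangement} $\cA$ consists of a lattice $N$ of rank $r$, a finite set $E$, and for each $i\in E$ a primitive vector $b_i\in N$, an integer $\ell_i\ge1$ and a point $\eta_i\in\R^3$. We require that the $b_i$ span $N_\Q$ and that the affine subspaces
\[H_i=\{p\in V\mid p(b_i)=\eta_i\},\qquad V:=\Hom(N,\R^3),\]
are pairwise distinct. Put $T=(S^1)^E$, and let $G$ be the kernel of the map $T\to N\otimes S^1$ induced by $e_i\mapsto\ell_ib_i$. We define
\[Z=\{(p,q)\in V\times\HH^E\mid m(q_i)=p(b_i)-\eta_i\ (i\in E)\},\qquad \pi:Z\to Y=Y(\cA):=Z/G.\]
\end{definition}

We call $\cA$ \emph{central} if all $\eta_i$ vanish. Then $Y(\cA)$ is the open cone over a compact space. We call $\cA$ \emph{unimodular} if every basis of $N_\Q$ chosen from the $b_i$ is a basis of $N$. An element $i$ is \emph{multiple} if $\ell_i\geq2$. Let $B(\cA)$ be the multiset in $N/\pm1$ to which each $i$ contributes $\ell_i$ copies of $b_i$. We consider it up to isomorphisms of lattices.

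The substitution $(z_i,w_i)\mapsto(w_i,-z_i)$ shows that we may change the sign of any pair $(b_i,\eta_i)$. We say that $i$ and $j$ are \emph{parallel} if $b_i=\pm b_j$. For $i\ne j$ this means that $H_i\cap H_j=\emptyset$.

\begin{lemma}\label{lem:model}
$Y(A,(\alpha,\xi))$ is homeomorphic to $Y(\cA)$ for a weighted arrangement such that $B(\cA)$ consists of the rows of $B^\sharp$. If $(\alpha,\xi)=0$, then $\cA$ can be taken central.
\end{lemma}

\begin{proof}
By the Kempf--Ness theorem, $Y(A,(\alpha,\xi))$ is homeomorphic to the corresponding hyperk\"ahler quotient (cf.\ \cite{BD}, \cite{HS}). This quotient is given by the construction above, applied to the rows of $B$, with all $\ell_j=1$ and with $(\eta_j)$ a lift of the parameter. The only difference is that the rows need not be primitive and the subspaces need not be distinct. A zero row contributes a point as a factor and can be dropped.

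Group the other rows according to the subspace they define. After changing signs, the pairs in one group $J$ are $(k_jb,k_j\eta)$ with $b$ primitive and $k_j>0$. Divide the space
\[\{(s,q)\in\R^3\times\HH^J\mid m(q_j)=k_js\ (j\in J)\}\]
by the kernel of the character $\prod t_j^{k_j}$ of $(S^1)^J$. The result is the cone over the $\ell$-th power of the Hopf circle bundle, where $\ell=\sum k_j$. As an $S^1$-space over $\R^3$ it depends only on $\ell$. The quotient is built from these $S^1$-spaces and the pairs $(b,\eta)$ alone. Hence we may replace the group $J$ by the single triple $(b,\ell,\eta)$.
\end{proof}

The projection $Z\to V$ is the quotient by $T$. The \emph{flat} of a point of $Z$ or $Y$ over $p\in V$ is $F=\{i\mid p\in H_i\}$, and $\rk F$ is the rank of $(b_i)_{i\in F}$. Such a point has stabilizer $G_F=G\cap(S^1)^F$, of dimension $|F|-\rk F$. For $y\in Y$ we write $G_y$ for this group. The points of $Y$ with flat $F$ form a semialgebraic set of dimension $4(r-\rk F)$. The group $\Delta_i:=G_{\{i\}}$ consists of the $\ell_i$-th roots of unity in the $i$-th circle.

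Let $Z^\fr\subset Z^\circ\subset Z$ be the dense open sets where the stabilizer is trivial and finite, respectively. Put $D_i=Z^\circ\cap\{q_i=0\}$, and for $U\subset Y$ put $U^\fr=U\cap\pi(Z^\fr)$.

\begin{lemma}\label{lem:smooth}
{\rm(1)} $Z^\circ$ is a smooth manifold, and its tangent bundle is $T$-equivariantly isomorphic to $Z^\circ\times\HH^E$ up to adding trivial representations. Each $D_i$ is connected and is the transverse zero locus of $q_i$. The $D_i$ meet transversally.

{\rm(2)} $Z^\circ$ and $Z^\fr$ are $2$-connected.
\end{lemma}

\begin{proof}
(1) A point lies in $Z^\circ$ exactly when the $b_i$ in its flat $F$ are independent. Since $m$ is a submersion away from $0$, the invariant equations defining $Z$ are submersive at such a point. Since $dm_0=0$, the tangent space contains $\HH^F$, which gives the transversality. Finally, $D_i$ maps properly, with connected fibers, onto the complement in $H_i$ of finitely many subspaces of codimension at least 3. So it is connected.

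(2) The space $V\setminus\bigcup H_i$ is simply connected, and its $\pi_2$ is free on the spheres linking the $H_i$. Over it, $Z$ is a principal $T$-bundle built from Hopf bundles, and the boundary map $\pi_2\to\pi_1(T)=\Z^E$ is an isomorphism. So the total space is 2-connected. It is the complement of submanifolds of codimension 4 both in $Z^\circ$ and in $Z^\fr$, and (2) follows by general position.
\end{proof}

Write $\widehat\Gamma$ for the character group of a compact abelian Lie group $\Gamma$. By (2), $Y^\fr$ has the cohomology of $BG$ in degrees $\le2$. Thus $H^1(Y^\fr)=0$, and the first Chern class gives $H^2(Y^\fr)=\widehat G$.

We need the local version of this. For a flat $F$ put $N_F=N\cap\Span_\Q(b_i\mid i\in F)$. Let $\cA_F$ be the central arrangement in $N_F\oplus\Z^{r-\rk F}$ formed by the $(b_i,\ell_i)$ with $i\in F$, together with the standard basis of the second summand with weights 1. It is unimodular if $\cA$ is.

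\begin{lemma}\label{lem:local}
Let $y\in Y$ have flat $F$ and stabilizer $\Gamma$. The germ $(Y,y)$ is homeomorphic to the germ of $Y(\cA_F)$ at its vertex. Moreover, $y$ has a basis of open neighborhoods $U$, which we call \emph{good}, with the following properties.
\begin{itemize}
\item[(1)] There is a continuous $G$-equivariant map $\rho:\pi^{-1}(U)\to G/\Gamma$.
\item[(2)] $U^\fr$ is connected, $H^1(U^\fr)=0$ and $H^2(U^\fr)=\widehat\Gamma$. The map $H^2(Y^\fr)\to H^2(U^\fr)$ is the restriction of characters.
\end{itemize}
\end{lemma}

\begin{proof}
Take a small ball $\Omega\subset V$ around the image of $y$. The part of $Z$ over $\Omega$ is $T$-equivariantly $Z_F\times(S^1)^{E\setminus F}$, where $Z_F\subset\Omega\times\HH^F$ is cut out by the equations indexed by $F$. The group $G/\Gamma$ embeds in $(S^1)^{E\setminus F}$. Each of its cosets has small invariant neighborhoods $G/\Gamma\times O$, with $O$ a ball of dimension $r-\rk F$. Put
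\[U=(Z_F\times G/\Gamma\times O)/G=Z_F/\Gamma\times O.\]
This gives the first assertion and (1). The proof of Lemma \ref{lem:smooth} shows that the locus in $Z_F$ where $\Gamma$ acts freely is 2-connected, which gives (2).
\end{proof}

\section{Lifting of homeomorphisms and invariants in degree four}

In this section $\cA$ and $\cA'$ are arbitrary weighted arrangements. Objects attached to $\cA'$ carry a prime.

\begin{theorem}\label{thm:lift}
For every homeomorphism $h:Y\to Y'$ there are an isomorphism $\psi:G\to G'$ and a $\psi$-equivariant homeomorphism $f:Z\to Z'$ which induces $h$.
\end{theorem}

\begin{proof}
\emph{Step 1: the free locus.} The space $Y^\fr$ is a manifold. Conversely, suppose that $y\in Y$ has a neighborhood $O\cong\R^{4r}$. Since $Y\setminus Y^\fr$ is a polyhedron of dimension at most $4r-4$, Alexander duality gives $H^2(O^\fr)=0$. The surjection $\widehat G\to\widehat{G_y}$ of Lemma \ref{lem:local} factors through this group, so $G_y=1$. Thus $Y^\fr$ is the set of manifold points, and $h(Y^\fr)=Y'^\fr$.

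The isomorphism $h^*:H^2(Y'^\fr)\to H^2(Y^\fr)$ is dual to an isomorphism $\psi:G\to G'$, by which we identify the two groups. Lemma \ref{lem:local}(2) gives $G_y=G_{h(y)}$ for every $y$. The principal $G$-bundles $Z^\fr$ and $h^*Z'^\fr$ have the same Chern class for every character. A circle bundle is determined by its Chern class. So is a $\Z/k$-bundle on $Y^\fr$, because $H^1(Y^\fr)=0$ makes the Bockstein map injective. Hence $h$ has a continuous equivariant lift $Z^\fr\to Z'^\fr$.

\emph{Step 2: logarithms.} Let $g$ be a continuous map from an open set $O\subset Y$ to a compact abelian Lie group. Then every continuous logarithm of $g$ on $O^\fr$ extends continuously to $O$. Indeed, on a small good neighborhood $U$ the map $g$ has a logarithm, and this differs from the given one by a constant on the connected set $U^\fr$.

\emph{Step 3: extension.} Enumerate the stabilizers as $\Gamma_0=1,\Gamma_1,\Gamma_2,\dots$, so that $\Gamma_j\subset\Gamma_k$ implies $j\le k$. The sets $Y_k=\{y\mid G_y\in\{\Gamma_0,\dots,\Gamma_k\}\}$ are open. Suppose that $f$ is a continuous equivariant lift of $h$ over $Y_{k-1}$. We modify it so that it extends over $S=Y_k\setminus Y_{k-1}$. Put $\Gamma=\Gamma_k$.

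For $y\in S$, choose good neighborhoods $U$ of $y$ and $U'$ of $h(y)$ with $h(U)\subset U'$. Let $\rho,\rho'$ be the corresponding maps to $G/\Gamma$. The quotient $(\rho'\circ f)/\rho$ is invariant, so it is a map $U\setminus S\to G/\Gamma$. Since $U^\fr$ is connected and $H^1(U^\fr)=0$, it has a logarithm on $U^\fr$ after we multiply $\rho'$ by a constant. By Step 2 we obtain a continuous map $\varphi_U:U\setminus S\to\Lie(G/\Gamma)$ with
\[\rho'\circ f=\exp(\varphi_U)\,\rho .\]
For two such neighborhoods $U_1$ and $U_2$, the map $\exp(\varphi_{U_1}-\varphi_{U_2})$ equals $((\rho'_1/\rho'_2)\circ h)\cdot(\rho_2/\rho_1)$, which is continuous on all of $U_1\cap U_2$. By Step 2 again, $\varphi_{U_1}-\varphi_{U_2}$ extends continuously across $S$.

Take a partition of unity on $Y_k$ subordinate to the cover by $Y_{k-1}$ and the sets $U$. Let $\chi_U$ be the function attached to $U$, and put $\varphi=\sum_U\chi_U\varphi_U$ on $Y_{k-1}$. Then each $\varphi_U-\varphi$ extends continuously to $U$. Lift $\varphi$ to $\tilde\varphi:Y_{k-1}\to\Lie G$ by a linear section, and replace $f$ by $\exp(-\tilde\varphi)f$. Now $\rho'\circ f=\exp(\varphi_U-\varphi)\rho$, so $(\pi',\rho')\circ f$ extends continuously to $\pi^{-1}(U)$. The map
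\[(\pi',\rho'):\pi'^{-1}(U')\to U'\times G/\Gamma\]
is proper, and its fibers over the points of $h(S)$ are single points. Therefore $f$ extends continuously over $S$. The extension is equivariant by density.

By induction we get a lift $f:Z\to Z'$. It is proper, and it is bijective because $h$ preserves stabilizers. Hence it is a homeomorphism.
\end{proof}

We now extract invariants from $Z^\circ$. Write $H^*(BT)=\Z[u_i\mid i\in E]$, and regard the $u_i$ as the coordinates on $\Lie T=\R^E$.

A \emph{pencil} is a flat of rank 2 with at least three elements, and a \emph{triangle} is a three-element subset of a pencil. Two distinct pencils share at most one element. A triangle $C$ carries a relation $\sum_{i\in C}c_ib_i=0$ with all $c_i\neq0$, unique up to scale. We put
\[\kappa_C=\sum_{\{i,j\}\subset C}\sgn(c_ic_j)\,u_iu_j .\]

For a pencil $F$, let $\cK_F$ be the group generated by the $\kappa_C$ with $C\subset F$. Orient the plane spanned by $F$, and choose signs and an order on $F$ such that $\det(b_i,b_j)>0$ for $i<j$. Then $\kappa_{\{i,j,k\}}=u_iu_k-u_iu_j-u_ju_k$ for $i<j<k$. So if $u_iu_j$ $(i<j)$ is viewed as an edge $i\to j$, then $\cK_F$ is the group of cycles of the complete graph on $F$.

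\begin{proposition}\label{prop:kernel}
The kernel of $H^4(BT)\to H^4_T(Z^\circ)$ is generated by the $\kappa_C$, for all triangles $C$, and the $u_iu_j$, for all parallel $i\ne j$.
\end{proposition}

\begin{proof}
Let $i\neq j$ be parallel. Then $V$ is the union of two open half-spaces, one missing $H_i$ and the other missing $H_j$. Over the first the $i$-th Hopf bundle is trivial, so $u_i$ vanishes. Over the second $u_j$ vanishes. Hence $u_iu_j$ is in the kernel.

Let $C$ be a triangle, with signs chosen so that all $c_i>0$. On $Z^\circ$ we have $\sum c_im(q_i)=0$ and $(q_i)_{i\in C}\ne0$. This says that the vectors $(\sqrt{c_i}z_i)_{i\in C}$ and $(\sqrt{c_i}\bar w_i)_{i\in C}$ are orthogonal and have the same nonzero length. They are two independent sections of the equivariant bundle of rank 3 with Chern roots $u_i$ $(i\in C)$. So its second Chern class $\kappa_C$ vanishes.

Conversely, let $\kappa=\sum_{i\le j}\kappa_{ij}u_iu_j$ be in the kernel. Restricting to single $T$-orbits, we see that $\kappa_{ii}=0$, and that $\kappa_{ij}=0$ if $\{i,j\}$ is a flat. Any other non-parallel pair lies in a unique pencil.

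Let $F$ be a pencil, normalized as above, and let $i\in F$. Take a small 2-sphere $S\subset H_i$ which links $\bigcap_{j\in F}H_j$ at a general point. The preimage of $S$ in $Z^\circ$ has equivariant cohomology $H^*(S)[u_i]$. For $j\ne i$, the class $u_j$ restricts to a fixed generator $\sigma\in H^2(S)$ times the degree of the map $S\to\R^3\setminus0$, $p\mapsto p(b_j)-\eta_j$. This degree is $0$ for $j\notin F$. For $j\in F$ the map is $s\mapsto\det(b_i,b_j)s$ in a suitable parametrization of $S$, so the degree is $\sgn(j-i)$. Thus $\kappa$ restricts to
\[\Bigl(\sum_{j\in F,\,j>i}\kappa_{ij}-\sum_{j\in F,\,j<i}\kappa_{ji}\Bigr)u_i\sigma .\]
This vanishes for every $i\in F$, so the part of $\kappa$ supported on $F$ is a cycle.
\end{proof}

Let $G^0$ be the identity component of $G$. Put $\g=\Lie G\subset\R^E$ and $\Lambda=\g\cap\Z^E$, and for $I\subset E$ put $\g_I=\g\cap\R^I$. Let $K\subset\Sym^2\Lambda^*=H^4(BG^0)$ be the group of quadratic forms on $\g$ obtained by restricting the kernel in Proposition \ref{prop:kernel}.

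\begin{proposition}\label{prop:inv}
Suppose that $Y$ and $Y'$ are homeomorphic, and identify $G$ with $G'$ by Theorem \ref{thm:lift}. Then $r=r'$, $|E|=|E'|$, and the following hold.
\begin{itemize}
\item[(1)] There is a bijection $i\mapsto i'$ of multiple elements with $\Delta_i=\Delta_{i'}$, and a bijection $F\mapsto F'$ of pencils with $G_F=G_{F'}$. We have $\ell_i=\ell'_{i'}$ and $|F|=|F'|$, and $i\in F$ if and only if $i'\in F'$.
\item[(2)] $K=K'$.
\item[(3)] $\sum_{i\in E}u_i^2-\sum_{i\in E'}u_i'^2\in K_\Q$.
\item[(4)] For each multiple $i$, either $u_i^2-u_{i'}'^2$ or $u_i^2+u_{i'}'^2$ lies in $K$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\dim Y=4r$ and $|E|=r+\dim G$.

(1) For a stabilizer $\Gamma$, the set $\{y\mid G_y=\Gamma\}$ has dimension $4(r-k)$, where $k$ is the least rank of a flat $F$ with $G_F=\Gamma$. So $k$ is the same for both arrangements. The stabilizers with $k=1$ are the nontrivial $\Delta_i$. The stabilizers of positive dimension with $k=2$ are the $G_F$ for the pencils $F$, and such an $F$ is the support of $\g_F$. Finally $|F|=\dim G_F+2$, and a multiple $i$ lies in $F$ if and only if $\Delta_i\subset G_F$.

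(2) Since $Z^\circ$ is 2-connected, for every subtorus $T_1\subset T$ the kernel of $H^4(BT_1)\to H^4_{T_1}(Z^\circ)$ is the image of the transgression $H^3(Z^\circ)\to H^4(BT_1)$. By naturality, $K$ is the kernel of $H^4(BG^0)\to H^4_{G^0}(Z^\circ)$. This is preserved by $f:Z^\circ\to Z'^\circ$.

(3) Let $G^0\cong(S^1)^{\dim G}$ act freely on $\mathcal E=(S^9)^{\dim G}$, and put $\mathcal M=Z^\circ\times_{G^0}\mathcal E$. This is a smooth manifold with $H^4(\mathcal M)=H^4_{G^0}(Z^\circ)$. By Lemma \ref{lem:smooth}, rationally
\[p_1(\mathcal M)=p_1(\mathcal E/G^0)+2\sum_i u_i^2 .\]
The map $f$ induces a homeomorphism $\mathcal M\to\mathcal M'$ over $\mathcal E/G^0$. By Novikov's theorem, a homeomorphism of smooth manifolds, compact or not, preserves the rational Pontryagin classes (\cite{Nov}, \cite{KS}). This gives (3).

(4) The set $D_i$ is the fixed locus of $\Delta_i$ in $Z^\circ$, so $f(D_i)=D'_{i'}$. The submanifold $\mathcal D=D_i\times_{G^0}\mathcal E$ is connected, and it is the transverse zero locus of a section of a bundle with Euler class $-u_i^2$. So $H^4(\mathcal M,\mathcal M\setminus\mathcal D)\cong\Z$, and its two generators map to $\pm u_i^2$ in $H^4(\mathcal M)$. This gives (4).
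\end{proof}

\section{Topological classification of hypertoric varieties}

In this section we prove Theorem \ref{thm:imain}. A \emph{circuit} of a vector configuration is a primitive integral relation with minimal support. The relations supported in a given subset are spanned by circuits. For a unimodular configuration, all entries of a circuit are $0$ or $\pm1$.

We begin with a lemma on lattices. If the $y_j$ also come from a unimodular configuration, it is the Torelli theorem of \cite{CV} and \cite{SW}. The general case is close to the theorem of Melo and Viviani \cite{MV} that matroidal cones are perfect cones. We give a short direct proof.

\begin{lemma}\label{lem:lattice}
Let $L_0$ be the lattice of relations of a unimodular configuration, and let $x_1,\dots,x_\nu$ be those coordinate functions which are nonzero on $L_0$. Suppose that $y_1,\dots,y_{\nu'}\in\Hom(L_0,\Z)$ are nonzero and that $\sum y_j^2=\sum x_i^2$. Then $\nu'\le\nu$. If $\nu'=\nu$, then $y_i=\pm x_i$ after renumbering.
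\end{lemma}

\begin{proof}
Call $v\in L_0$ \emph{small} if its entries are $0$ or $\pm1$. Every class in $L_0/2L_0$ has a small representative. Indeed, if $v$ has an odd entry, the vectors indexed by its odd entries are dependent modulo 2. By unimodularity they are dependent over $\Q$, so they support a circuit. Subtract this circuit and repeat. This shows that $v$ is congruent to a sum of circuits with disjoint supports.

Let $R$ be any system of small representatives. Each $x_i$ takes the value $1$ on some circuit, so it is odd on half of $R$. Hence the average of $x_i^2$ over $R$ is $1/2$. If $2^k$ is the largest power of 2 dividing $y_j$, the average of $y_j^2$ is at least $4^k/2$. Therefore $\nu'\le\nu$.

Suppose that $\nu'=\nu$. Then $|y_j|\le1$ on $R$, and hence on all small vectors, since $R$ was arbitrary. For small $v$ we get
\[\sum_j(-1)^{y_j(v)}=\nu-2\sum_jy_j(v)^2=\sum_i(-1)^{x_i(v)}.\]
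The characters of $L_0/2L_0$ are linearly independent, so $y_i\equiv x_i \pmod 2$ after renumbering. Then $|y_i|=|x_i|$ on all circuits. As $\Ker x_i$ is spanned by circuits, $y_i=\pm x_i$.
\end{proof}

In the next two lemmas, $\cA$ is unimodular and $Y(\cA')$ is homeomorphic to $Y(\cA)$. We make the identifications of Proposition \ref{prop:inv}, and we choose signs so that parallel vectors are equal.

Put $x_i=\ell_iu_i$. In these coordinates, $\g$ is the space of relations $\sum x_ib_i=0$. The lattice of integral relations is $L=\exp^{-1}(\Delta)$, where $\Delta=\prod\Delta_i$. Hence $L=L'$. For a multiple $i$ and $v\in L$ we have
\begin{equation}\label{eq:cong}
\ell_i\mid x_i(v)\iff\ell_i\mid x'_{i'}(v),
\end{equation}
since both sides say that the $\Delta_i$-component of $\exp v$ is trivial. A \emph{transversal} is a subset $\tau\subset E$ with one element in each parallel class. Put $X=\bigcup_\tau\g_\tau$. If $\cA$ is central, then $X=\g$.

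\begin{lemma}\label{lem:forms}
We have $X=X'$. On this set, $\sum x_i^2=\sum x_i'^2$, and $x_i^2=x_{i'}'^2$ for every multiple $i$.
\end{lemma}

\begin{proof}
Non-parallel vectors of $\cA$ are independent modulo 2, so a plane contains at most three parallel classes. Hence all pencils of $\cA$, and so of $\cA'$, are triangles. For a triangle $C$, let $v_C$ generate $L\cap\g_C=L\cap\g_{C'}$.

Among the generators of $K$ in Proposition \ref{prop:kernel}, only $\kappa_C$ is nonzero at $v_C$, and it is positive there. The same holds for $K'$. Since $K=K'$, we get $\kappa_C(v_C)=\kappa_{C'}(v_C)$, that is,
\[\sum_{\{i,j\}\subset C}\frac1{\ell_i\ell_j}=\sum_{\{i,j\}\subset C'}\frac{|x'_i(v_C)x'_j(v_C)|}{\ell'_i\ell'_j}.\]
The triangles $C$ and $C'$ have the same weights, and the $x'_i(v_C)$ with $i\in C'$ are nonzero integers. So they are all $\pm1$.

Let $J\subset K_\Q$ be the subspace of forms vanishing at all $v_C$. It is spanned by the $x_ix_j$ with $i\neq j$ parallel, so its zero set is $X$. Thus $J=J'$ and $X=X'$. The form in Proposition \ref{prop:inv}(3) vanishes at every $v_C$, so it vanishes on $X$. Since $\sum x_i^2=\sum u_i^2+\sum(1-\ell_i^{-2})x_i^2$, only the last assertion remains to be proved.

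Let $i$ be multiple and write $x'=x'_{i'}$. At $v_C$, both $x_i^2$ and $x'^2$ equal $1$ if $i\in C$, and $0$ otherwise. If $x_i^2-x'^2\in K_\Q$, this form lies in $J$ and we are done. Otherwise Proposition \ref{prop:inv}(4) gives
\begin{equation}\label{eq:sign}
x_i^2+x'^2=2\sum_{C\ni i}\bar\kappa_C\quad\text{on }X,\qquad\bar\kappa_C:=\kappa_C/\kappa_C(v_C).
\end{equation}
Here $\bar\kappa_C$ is a convex combination, with positive coefficients, of three monomials $\pm x_jx_k$, each equal to 1 at $v_C$.

Suppose that two triangles $C_1,C_2\ni i$ lie in a common transversal $\tau$. Normalize $x_i(v_{C_1})=x_i(v_{C_2})=1$, polarize \eqref{eq:sign} on $\g_\tau$, and evaluate at $(v_{C_1},v_{C_2})$. The left side is $0$ or $2$. The right side is $\theta_1+\theta_2$, where $\theta_k\in(0,1)$ is the total coefficient in $\bar\kappa_{C_k}$ of the two monomials containing $x_i$. This is a contradiction.

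It follows that any two triangles through $i$ span the same plane, so they all meet the same three parallel classes. Therefore at most two terms of the sum in \eqref{eq:sign} are nonzero on a given $\g_\tau$. If two are nonzero, then neither triangle is contained in $\tau$. So the right side of \eqref{eq:sign} is less than $4$ at every circuit $v\in\g_\tau$ of $\cA$, and $|x'(v)|\le1$. By \eqref{eq:cong}, $|x'(v)|=|x_i(v)|$. Since $\g_\tau\cap\Ker x_i$ is spanned by circuits, $x'=\pm x_i$ on $\g_\tau$.
\end{proof}

Call a parallel class a \emph{coloop} if its vector is not in the span of the other classes. Let $\nu(\cA)$ be the number of classes which are not coloops.

\begin{lemma}\label{lem:count}
We have $\nu(\cA')\le\nu(\cA)$. If equality holds, then $B(\cA)\cong B(\cA')$.
\end{lemma}

\begin{proof}
The $\g_\tau$ all have the same dimension, so they are the irreducible components of $X$. Fix transversals with $\g_\tau=\g_{\tau'}$. For a parallel class $P$, let $x_P$ be the restriction to $\g_\tau$ of the coordinate indexed by $P\cap\tau$. It is zero exactly when $P$ is a coloop. By Lemma \ref{lem:forms} we may apply Lemma \ref{lem:lattice} to $L\cap\g_\tau$, and this gives the inequality.

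Assume equality. For a linear form $\phi$ on $\g_\tau$, put $S_\phi=\{P\mid x_P=\pm\phi\}$. Lemma \ref{lem:lattice} gives $|S_\phi|=|S'_\phi|$ for $\phi\ne0$. This also holds for $\phi=0$, because both arrangements have $r+\dim\g_\tau$ classes. Put $\ell_P=\sum_{i\in P}\ell_i$. We claim that the multiset $(\ell_P)_{P\in S_\phi}$ is the same for $\cA$ and $\cA'$. We may assume that $S_\phi\neq\emptyset$.

\emph{Step 1: the sizes $|P|$.} We show that $X$ and $J$ determine the polynomial
\[h_\phi(t)=\prod_{P\in S_\phi}\bigl(1+(|P|-1)t\bigr).\]
Let $\phi\ne0$. The nonzero $x_P$ are primitive, so those proportional to $\phi$ equal $\pm\phi$. Hence the components of $X$ containing the hyperplane $\Ker\phi\subset\g_\tau$ are obtained from $\tau$ by changing the representatives of the classes in $S_\phi$. They define a finite set of points in $\mathbb P(\g/\Ker\phi)$. The coordinates $x_i$, for $i\in P\in S_\phi$, are jointly injective on the linear span of this set. Up to signs, they identify it with the vertex set of a product of simplices of dimensions $|P|-1$. So its Hilbert series is $h_\phi(t)/(1-t)$.

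Let $\phi=0$. We have $\g=\Span X\oplus\bigoplus_{P\in S_0}\g_P$. For $P\in S_0$ we have $\sum_{i\in P}x_i=0$ on $\g$, so the $x_ix_j$ with $i\ne j$ in $P$ span $\Sym^2\g_P^*$. Thus the forms in $J_\R$ which descend to $\g/\Span X$ make up $\bigoplus_{P\in S_0}\Sym^2\g_P^*$. The quotient of the polynomial ring on $\g/\Span X$ by these forms has Hilbert series $h_0(t)$.

So $h_\phi=h'_\phi$ in both cases. Since $|S_\phi|=|S'_\phi|$, the multisets $(|P|)_{P\in S_\phi}$ agree.

\emph{Step 2: the multiple elements.} Two distinct multiple elements $i,j$ are parallel if and only if no stabilizer contains both $\Delta_i$ and $\Delta_j$. So $i\mapsto i'$ induces a bijection $P\mapsto P'$ between the classes which contain a multiple element. Let $i\in P$ be multiple.

We have $P\in S_0$ if and only if $x_i$ vanishes on $X$. For $\phi\ne0$, we have $P\in S_\phi$ if and only if $x_i$ vanishes on $\Ker\phi$ but not on every component of $X$ containing it. By Lemma \ref{lem:forms}, $P\in S_\phi$ is therefore equivalent to $P'\in S'_\phi$.

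Next let $t_i$ be the number of triangles through $i$. Removing the other $D_j$ from $D_i$ does not change its fundamental group. What remains is a principal $(S^1)^{E\setminus\{i\}}$-bundle over the complement in $H_i$ of $|E|-|P|-t_i$ distinct subspaces of codimension 3. The boundary map sends the linking spheres to nonzero vectors with disjoint supports in $\Z^{E\setminus\{i\}}$. So the first Betti number of $D_i$ is $|P|-1+t_i$. The same formula holds for $\cA'$. Since $D_i\cong D'_{i'}$ and $t_i=t_{i'}$, we get $|P|=|P'|$. Hence $\ell_P=|P|+\sum_{i\in P}(\ell_i-1)$ equals $\ell_{P'}$.

The remaining classes satisfy $\ell_P=|P|$, so the claim follows from Step 1.

\emph{Step 3: conclusion.} By the claim, there is a bijection between all parallel classes which preserves $\ell_P$ and $\pm x_P$. After changing signs, corresponding vectors satisfy the same linear relations. So the bijection is induced by an isomorphism $N=\sum\Z b_i\to\sum\Z b'_i$. Finally, $G/\Delta$ is the kernel of the map $(S^1)^E\to N\otimes S^1$ given by $e_i\mapsto b_i$. Hence
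\[N'\big/\textstyle\sum\Z b'_i\cong\pi_0(G/\Delta)\cong N\big/\sum\Z b_i=0. \qedhere\]
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\cA$ be unimodular and let $\cA'$ be arbitrary. If $Y(\cA)$ and $Y(\cA')$ are homeomorphic, then $B(\cA)\cong B(\cA')$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:count}, it suffices to show that $\nu(\cA)=\nu(\cA')$.

Suppose first that both arrangements are central. The support $E_0$ of $\g$ is then a flat with $\nu(\cA)$ elements, and $G_F\supset G^0$ if and only if $F\supset E_0$. So $\{y\mid G_y\supset G^0\}$ has dimension $4(r-\rk E_0)$. Hence $\nu(\cA)=\rk E_0+\dim G$ is the same for both arrangements. This proves the central case.

In general, let $(b'_i)_{i\in I}$ be a basis of $N'_\Q$. Let $y'\in Y'$ lie over the point $\bigcap_{i\in I}H'_i$, and let $y\in Y$ correspond to $y'$. Denote their flats by $F'\supset I$ and $F$. By Lemma \ref{lem:local}, the cones $Y(\cA_F)$ and $Y(\cA'_{F'})$ have homeomorphic germs at their vertices. By Kwun's theorem \cite{Kwun}, any two open cone neighborhoods of a point in a locally compact Hausdorff space are homeomorphic. So the two cones are homeomorphic. By the central case, $\cA'_{F'}$ is unimodular, and $(b_i')_{i\in I}$ is a basis of $N'$.

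Thus $\cA'$ is unimodular. We may now apply Lemma \ref{lem:count} in both directions, and $\nu(\cA)=\nu(\cA')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imain} and Corollary \ref{cor:imain}]
The theorem follows from Lemma \ref{lem:model} and Theorem \ref{thm:rigid}. In the corollary we have $B^\sharp=B$ and $B'^\sharp=B'$, so each of (i) and (iv) implies $A\sim A'$ and hence (v). Conversely, (v) implies $A\sim A'$ and (iii) by \cite[Theorem 4.2]{Nag1}. It then implies (iv), because the diffeomorphism type of $Y(A,\alpha)$ is independent of the generic parameter \cite{HP}. Finally, (iii) implies (ii), and (ii) implies (i) by Kwun's theorem.
\end{proof}

\section{Affine hypertoric varieties with arbitrary weights}

We first show that the hypothesis of Theorem \ref{thm:imain} cannot be dropped.

\begin{example}\label{ex:CEZ}
For $A=(a\ b\ c)$ with pairwise coprime positive entries, $Y(A,0)$ is the cone over the 3-Sasakian Eschenburg space with parameters $a,b,c$. Chinburg, Escher and Ziller \cite[Table 4.6]{CEZ} showed that these 7-manifolds are diffeomorphic for
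\[A=(2279\ \ 1603\ \ 384),\qquad A'=(2528\ \ 939\ \ 799).\]
So $Y(A,0)$ and $Y(A',0)$ are homeomorphic. On the other hand, when the singular locus of $\mu^{-1}(0)$ has codimension at least 4, the affine variety determines the torus and its representation on $\C^{2n}$ \cite[Theorem H]{HSS}. Here the codimension is 5, so the two varieties are not isomorphic. Products with $\C^{2k}$ give examples in all higher even dimensions.
\end{example}

To prove Theorem \ref{thm:ifinite}, we have to control the indeterminacy in Proposition \ref{prop:inv}(3) for pencils of any size. For a pencil $F$ put $\Lambda_F=\Lambda\cap\g_F\subset\Z^F$. The sum over trees in the next proof was found by Hepworth \cite{Hep} as the order of $H^4$ of a toric 3-Sasakian 7-manifold.

\begin{lemma}\label{lem:pencil}
Let $F$ be a pencil.
\begin{itemize}
\item[(1)] The restriction $\cK_F\to\Sym^2\Lambda_F^*$ is injective with finite cokernel. The order of the cokernel bounds the absolute values of the Pl\"ucker coordinates of $\Lambda_F\subset\Z^F$.
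\item[(2)] If $W$ is a subspace with $\g_F\subsetneq W\subset\R^F$, then no nonzero element of $\cK_F\otimes\R$ is positive semidefinite on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta_i=\ell_ib_i$ for $i\in F$, and identify the lattice they generate with $\Z^2$. Choose signs and an order so that $d_{ij}=\det(\beta_i,\beta_j)>0$ for $i<j$. Up to sign, the $d_{ij}$ are the Pl\"ucker coordinates of $\Lambda_F$.

(1) Let $R=\{\sum n_ie_i\in\Z^F\mid\sum n_i=0\}$. The map $u_i^2\mapsto f_i$, $u_iu_j\mapsto e_j-e_i$ $(i<j)$ identifies $\Sym^2(\Z^F)^*/\cK_F$ with $\bigoplus_i\Z f_i\oplus R$. Our cokernel is the quotient of this group by the images of the forms $u_i\sum_j\phi(\beta_j)u_j$, where $i\in F$ and $\phi\in(\Z^2)^*$.

Let $g_i$ be the divisibility of $\beta_i$ in $\Z^2$. For each $i$, use the basis of $(\Z^2)^*$ consisting of a form with $\phi(\beta_i)=g_i$ and the form $\det(\beta_i,\cdot)/g_i$. The first image lies in $g_if_i+R$. The second is $\lambda_i/g_i$, where $\lambda_i=\sum_j|d_{ij}|(e_j-e_i)$. So the cokernel has order
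\[\prod_ig_i\cdot\bigl[R:\langle\lambda_i/g_i\rangle\bigr]\ \ge\ \bigl[R:\langle\lambda_i\rangle\bigr]=\sum_{\mathcal T}\prod_{ij\in \mathcal T}d_{ij}.\]
The last equality is the matrix-tree theorem, and $\mathcal T$ runs over the spanning trees on $F$. The order is therefore finite and at least $\max d_{ij}$. Both $\cK_F$ and $\Sym^2\Lambda_F^*$ are free of rank $\binom{|F|-1}2$, so the map is injective.

(2) We may assume that $W$ is a hyperplane $\sum\phi_iu_i=0$, where $\phi_i=\phi(\beta_i)$ for a real linear form $\phi\ne0$. We can choose the signs and the order so that, in addition, $\phi_1\geq0$ and $\phi_i>0$ for $i>1$. Let $\kappa=\sum_{i<j}\kappa_{ij}u_iu_j$ be a real cycle which is positive semidefinite on $W$.

If $\phi_1=0$, then $e_1\in W$ and $\kappa(e_1)=0$, so $e_1$ is in the kernel of $\kappa|_W$. Hence $(\kappa_{1j})_{j>1}$ is proportional to $(\phi_j)_{j>1}$. The cycle condition $\sum_j\kappa_{1j}=0$ forces all $\kappa_{1j}=0$. If $\phi_i,\phi_j>0$, evaluation at $e_i/\phi_i-e_j/\phi_j$ gives $\kappa_{ij}\le0$. So $-\kappa$ is a nonnegative cycle in a graph with no directed cycles, and $\kappa=0$.
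\end{proof}

\begin{lemma}\label{lem:conformal}
Let $W_0$ be a hyperplane in a real vector space $W$. Let $\cK\subset\Sym^2W^*$ be a subspace which restricts isomorphically onto $\Sym^2W_0^*$ and contains no nonzero positive semidefinite form. Then $(W,W_0,\cK)$ canonically determines a positive definite form on $W_0$ up to scale, and this depends continuously on the triple.
\end{lemma}

\begin{proof}
Choose $\lambda\in W^*$ with kernel $W_0$. Consider the affine space of tensors $t\in\Sym^2W$ with $t\perp\cK$ and $t(\lambda,\lambda)=1$. By the separation theorem it contains a positive definite tensor. Its positive semidefinite part is compact. Indeed, a recession direction is semidefinite with $t(\lambda,\lambda)=0$, so it lies in $\Sym^2W_0$, and then $t\perp\cK$ forces $t=0$.

Hence the strictly concave function $\log\det t$ has a unique maximum on the positive definite part. This is a nondegenerate critical point, so it varies continuously with the data. Restrict the inverse form $t^{-1}$ to $W_0$. Changing $\lambda$ only rescales the result.
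\end{proof}

\begin{theorem}\label{thm:finite}
Let $\cA$ be central. Up to isomorphism, there are only finitely many central $\cA'$ such that $Y(\cA')$ is homeomorphic to $Y(\cA)$.
\end{theorem}

\begin{proof}
Take such an $\cA'$ and make the identifications of Proposition \ref{prop:inv}. Put $Q=\sum u_i^2$ and $Q'=\sum u_i'^2$ on $\g$. Below, ``bounded'' means bounded in terms of $\cA$ alone.

It suffices to bound the discriminant of $Q'$ on $\Lambda$. Then there are finitely many possibilities for the sublattice $\Lambda\subset\Z^{E'}$. Since the number of components of $G$ is fixed, there are finitely many possibilities for the subgroup $G\subset T'$. This subgroup determines $\cA'$, because $N'$ is the cocharacter lattice of $T'/G$ and $\ell'_ib'_i$ is the image of $e_i$.

For a pencil $F$, let $K_F\subset K$ be the image of $\cK_F$. There are no parallel pairs, so $K=\sum_FK_F$. The forms in $K_F$ vanish on $\g_{F_1}$ for every other pencil $F_1$, and by Lemma \ref{lem:pencil}(1) this property characterizes them in $K$. Hence $K_F=K_{F'}$. By the same lemma, there are finitely many possibilities for $\Lambda_{F'}\subset\Z^{F'}$. In particular, the discriminant of $Q'$ on $\Lambda_F$ is bounded. By Proposition \ref{prop:inv}(3),
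\begin{equation}\label{eq:diff}
Q'-Q=\sum_F\delta_F,\qquad\delta_F\in K_F\otimes\R,
\end{equation}
and $\delta_F$ is determined by its restriction $(Q'-Q)|_{\g_F}$.

Call $F$ \emph{split} if the projection of $\g$ to $\R^F$ is $\g_F$. By Lemma \ref{lem:pencil}, this holds if and only if $K_F\otimes\R$ contains a nonzero positive semidefinite form. So $F$ is split if and only if $F'$ is. In that case $\g=\g_F\oplus\g_{E\setminus F}$, and $\g_{E\setminus F}$ is the common kernel of the forms in $K_F$. We obtain a rational decomposition
\[\g=\g_0\oplus\bigoplus_{F\text{ split}}\g_F,\]
where $\g_0$ is the intersection of these kernels. It is the same for $\cA$ and $\cA'$, and it is orthogonal for $Q'$. It remains to bound $Q'$ on $\g_0$. The $\delta_F$ with $F$ split vanish there. By \eqref{eq:diff}, it is enough to bound $Q'|_{\g_F}$ for each pencil $F$ which is not split.

For such an $F$, fix a subspace $W\subset\g$ which contains $\g_F$ as a hyperplane and projects injectively to $\R^F$. By Lemma \ref{lem:pencil}, we may apply Lemma \ref{lem:conformal} to $(W,\g_F,K_F\otimes\R|_W)$. We get a positive definite form $Q_F$ on $\g_F$, up to scale, which does not depend on $\cA'$.

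The projection $W\to\R^{F'}$ is also injective. Otherwise its image would be $\g_{F'}$, and $K_{F'}\otimes\R|_W$ would contain a nonzero semidefinite form. So the projection identifies our triple with $(W',\g_{F'},\cK_{F'}\otimes\R|_{W'})$, where $W'$ is a hyperplane of $\R^{F'}$ containing $\g_{F'}$. It also identifies $Q'|_{\g_F}$ with the restriction of the standard form of $\R^{F'}$.

For each of the finitely many $\g_{F'}\subset\R^{F'}$, the hyperplanes $W'$ form a circle. By compactness and Lemma \ref{lem:conformal}, the ratio of the largest to the smallest eigenvalue of $Q'|_{\g_F}$ with respect to $Q_F$ is bounded. The discriminant of $Q'$ on $\Lambda_F$ is also bounded. Hence $Q'|_{\g_F}$ is bounded.
\end{proof}

Theorem \ref{thm:ifinite} follows from Theorem \ref{thm:finite} and Lemma \ref{lem:model}, since $B^\sharp$ determines $Y(A,0)$ as a conical symplectic variety.

We do not know which non-unimodular varieties are homeomorphic to each other. For $A=(a\ b\ c)$ the answer already involves the Kreck--Stolz invariants \cite{CEZ}. The two varieties in Example \ref{ex:CEZ} do have the same matroid, which suggests the following.

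\begin{question}
For arbitrary $A$, does the homeomorphism type of $Y(A,0)$ determine the matroid $M(A^\sharp)$?
\end{question}

\end{document}
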